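\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CU}{{\mathcal{U}}}
\newcommand{\OGr}{{\mathsf{OGr}}}
\newcommand{\IGr}{{\mathsf{IGr}}}
\newcommand{\SL}{{\mathsf{SL}}}
\newcommand{\SP}{{\mathsf{Sp}}}
\newcommand{\Spin}{{\mathsf{Spin}}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\thalf}{\tfrac{1}{2}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ulrich bundles on isotropic Grassmannians]
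{A short classification of irreducible Ulrich bundles on isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We derive Fonarev's classification of irreducible equivariant Ulrich bundles
    on isotropic Grassmannians from one trigonometric identity, and complete the
    list of bundles in type $D$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A vector bundle on an embedded projective variety of dimension $d$ is
\emph{Ulrich} if its twists by $-1,\ldots,-d$ have no cohomology. The notion
goes back to the work of Ulrich on Cohen--Macaulay modules~\cite{Ulrich}.
Eisenbud and Schreyer brought it into geometry and raised the problem of finding
such a bundle on a given variety~\cite{ESW}; see~\cite{Beauville} for a survey.

On a rational homogeneous variety the first candidates are the irreducible
equivariant bundles. Costa and Mir\'o-Roig determined which of them are Ulrich
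on ordinary Grassmannians~\cite{CM}, and Fonarev did so on isotropic
Grassmannians~\cite{Fonarev}. Flag varieties of type $A$ are studied
in~\cite{CCHMW}, exceptional Grassmannians in~\cite{LP}, and isotropic flag
varieties of higher Picard rank in~\cite{FN}.

We give a new proof of the main theorem of~\cite{Fonarev}. In the statement we
keep the projective spaces $\IGr(1,2n)$, which are set aside there as trivial.

\begin{theorem*}
    An isotropic Grassmannian carries an irreducible equivariant Ulrich bundle
    if and only if it is a projective space $\IGr(1,2n)$, a quadric, or one of
    \[
        \IGr(2,2n)\ \ (n\geq 2),\quad
        \OGr(2,N)\ \ (N\geq 4),\quad
        \OGr(3,4q+6)\ \ (q\geq 0),\quad
        \OGr(4,8).
    \]
    The highest weights of all such bundles are given in
    Propositions~\ref{prop:one}, \ref{prop:two}, \ref{prop:three},
    and~\ref{prop:max}.
\end{theorem*}

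The varieties are those found by Fonarev. The list of bundles is longer than
his: there is a second family on $\OGr(2,2n)$ and a second bundle on $\OGr(4,8)$,
see Remark~\ref{rem:compare}.

The only earlier proof we know is the original one, and we start as it does.
By the Borel--Bott--Weil theorem, a bundle is Ulrich when certain sums and
half-sums of the coordinates of its shifted weight fill an interval without
repetition. Fonarev works out the order in which these numbers occur. This takes
four inductions, with separate arguments for types $C$ and $D$ and for the
maximal Grassmannians. We use the generating function of the interval instead,
which gives the same identity~\eqref{eq:main} in all three types. One Taylor
coefficient of its odd part shows that the relevant coordinates are symmetric
about the origin, outside a case that is easily settled. The symmetry excludes
subspaces of dimension greater than three. Evaluating the identity at one point
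for planes, and at two points for $3$-spaces, determines the remaining parameter.
No induction is needed.

Several of the ideas are borrowed. The criterion of Lemma~\ref{lm:crit}, which we
reprove, the centring of the interval, and the use of the coincidence
$a_1+a_k=a_2+a_{k-1}$ as an obstruction come from~\cite{Fonarev}. Sumsets were
applied to Ulrich bundles in~\cite{CCHMW}. Our Lemma~\ref{lm:sym} adapts the
argument by which Selfridge and Straus showed that $k$ numbers are determined by
their pairwise sums unless $k$ is a power of two~\cite{SS}; generating functions
entered that problem in~\cite{LM}, see the survey~\cite{Fomin}. Evaluation at the
zeros of the generating function of a tile is a standard device in the theory of
tilings, see, e.g.,~\cite{CovenMeyerowitz}.

Section~\ref{sec:prel} fixes notation and derives the identity.
Section~\ref{sec:general} proves the symmetry. Section~\ref{sec:small} deals with
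subspaces of dimension at most three, and Section~\ref{sec:max} with the few
maximal orthogonal Grassmannians that remain.

\section{Preliminaries}
\label{sec:prel}

We work over an algebraically closed field of characteristic zero. Let $V$ be a
space of dimension $N\geq 4$ with a non-degenerate symplectic or symmetric
form,\footnote{For $N\leq 3$ one only gets points and $\PP^1$, including the
conic $Q^1$. Here the answer is the trivial line bundle. For the embedding of
$Q^1$ in the plane it is the spinor bundle $\CO_{\PP^1}(1)$.}
and put $n=\lfloor N/2\rfloor$. Accordingly, let $\sG$ be $\SP(V)$, of type $C_n$,
or $\Spin(V)$, of type $B_n$ or $D_n$. For $1\leq k\leq n$ let $X=\sG/\sP$ be the
variety $\IGr(k,N)$ or $\OGr(k,N)$ of isotropic $k$-dimensional subspaces of $V$.
By $\OGr(n,2n)$ we mean one of its two components, which are exchanged by an
outer automorphism of $\sG$. The subgroup $\sP$ is maximal parabolic except for
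$X=\OGr(n-1,2n)$. We allow this case too, since $Q^2$ and $\OGr(2,6)$ appear in
the theorem.

In the standard basis of $\RR^n$ the positive roots are $e_i\pm e_j$ for $i<j$,
together with $e_i$ in type $B_n$ and $2e_i$ in type $C_n$. The weight lattice is
$\ZZ^n$ in type $C_n$ and $\ZZ^n\cup(\thalf+\ZZ)^n$ otherwise. We embed $X$ by
the minimal ample line bundle $\CO(1)$. Its weight is
\[
    \omega=c\,(e_1+\ldots+e_k),
\]
where $c=\thalf$ if $X=\OGr(n,N)$ is a maximal orthogonal Grassmannian, and $c=1$
otherwise. The roots of the Levi quotient $\sL$ of $\sP$ are those orthogonal to
$\omega$, and the number of the other positive roots is $d=\dim X$.

Irreducible equivariant bundles $\CU^\lambda$ on $X$ are indexed by
\emph{$\sL$-dominant} weights, that is, weights $\lambda$ that pair nonnegatively
with the positive roots of $\sL$. In our convention
$\CU^\lambda(t)=\CU^{\lambda+t\omega}$, and $\CU^{e_1}$ is dual to the
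tautological subbundle $\CU$. Write $\rho$ for the half-sum of the positive
roots. We need only the vanishing part of the Borel--Bott--Weil
theorem~\cite{Bott,Demazure}.

\begin{theorem}[Borel--Bott--Weil]
    \label{thm:bbw}
    For an $\sL$-dominant weight $\lambda$ one has $H^\bullet(X,\CU^\lambda)=0$
    if and only if $\lambda+\rho$ is orthogonal to a positive root of $\sG$.
\end{theorem}

\begin{definition}
    A bundle $\CE$ on $X$ is \emph{Ulrich} if $H^\bullet(X,\CE(-t))=0$ for
    $t=1,\ldots,d$.
\end{definition}

By~\cite[Proposition~2.1]{ESW} this agrees with the definition used
in~\cite{Fonarev}, namely that $\CE(t)$ has no intermediate cohomology for
any~$t$, no $H^0$ for $t<0$, and no $H^d$ for $t\geq -d$.

To treat the three types together, put
\[
    m=\begin{cases}
        2(n-k)+1 & \text{in types $B_n$, $C_n$},\\
        2(n-k)   & \text{in type $D_n$},
    \end{cases}
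    \qquad
    \delta=\begin{cases}
        0      & \text{in type $C_n$},\\
        \thalf & \text{in types $B_n$, $D_n$}.
    \end{cases}
\]
Then $\rho_i=\frac{m+1}{2}+k-i-\delta$ in every type. Given an $\sL$-dominant
$\lambda$, write
\begin{equation}
    \label{eq:ab}
    \lambda+\rho-\tfrac{d+1}{2}\,\omega=c\,(a_1,\ldots,a_k,b_1,\ldots,b_{n-k}).
\end{equation}
By dominance $a_1>\ldots>a_k$ and $|b_1|>\ldots>|b_{n-k}|$. All the $b_j$ are
positive, except possibly for $b_{n-k}=\lambda_n$ in type $D_n$. Consider the
multisets
\[
    A=\{a_1,\ldots,a_k\},\qquad
    M=\left\{\frac{a_i+a_j}{2}\right\}_{1\leq i<j\leq k},
\]
and let $B$ consist of $\pm b_1,\ldots,\pm b_{n-k}$, together with $0$ in types
$B_n$ and $C_n$. Thus $B=-B$ and $|B|=m$. Sums and unions of multisets are
always taken with multiplicities. Finally, let
\[
    I_r=\left\{\tfrac{r-1}{2},\ \tfrac{r-3}{2},\ \ldots,\ -\tfrac{r-1}{2}\right\}
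\]
be the progression of length $r$ and step $1$ centred at zero, with
$I_0=\emptyset$.

\begin{lemma}
    \label{lm:crit}
    One has $d=km+\binom{k}{2}$. The bundle $\CU^\lambda$ is Ulrich if and only if
    \begin{equation}
        \label{eq:tile}
        (A+B)\sqcup M=I_d.
    \end{equation}
\end{lemma}

\begin{proof}
    As $t$ runs through $1,\ldots,d$, the number $u=t-\frac{d+1}{2}$ runs
    through $I_d$, and
    \[
        \lambda+\rho-t\omega=c\,(a_1-u,\ldots,a_k-u,b_1,\ldots,b_{n-k}).
    \]
    This vector pairs positively with every positive root of $\sL$. The other
    $d$ positive roots are $e_i\pm e_{k+j}$ with $i\leq k$, then $e_i$ or $2e_i$
    with $i\leq k$ (absent in type $D_n$), and $e_i+e_j$ with $i<j\leq k$. Each
    is orthogonal to the vector for exactly one value of $u$, namely
    $a_i\pm b_j$, $a_i$, and $(a_i+a_j)/2$ respectively. These $d$ values form
    the multiset $(A+B)\sqcup M$. By Theorem~\ref{thm:bbw}, the bundle is Ulrich
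    if and only if they include all $d$ elements of $I_d$.
\end{proof}

For a finite multiset $S\subset\RR$ put $F_S(x)=\sum_{u\in S}e^{2\sqrt{-1}\,ux}$.
This function determines $S$, because distinct exponentials are linearly
independent. Summing the geometric progression $F_{I_d}$, we
rewrite~\eqref{eq:tile} as
\begin{equation}
    \label{eq:main}
    F_A(x)F_B(x)+F_M(x)=\frac{\sin dx}{\sin x}.
\end{equation}

\begin{remark}
    \label{rem:unique}
    Since $F_A(0)=k\neq 0$, identity~\eqref{eq:main} can be solved for $F_B$.
    Hence on a given $X$ the set $A$ determines $B$, and so determines the weight
    of an Ulrich bundle. The only ambiguity is the sign of $\lambda_n$ in type
    $D_n$ with $k<n$. This sign affects neither $\sL$-dominance
    nor~\eqref{eq:tile}, so it is arbitrary.
\end{remark}

\section{General isotropic Grassmannians}
\label{sec:general}

The following lemma is the main step of the proof.

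\begin{lemma}
    \label{lm:sym}
    If $\CU^\lambda$ is Ulrich and $A\neq -A$, then $m=0$ and $k$ is a power
    of~$4$.
\end{lemma}

\begin{proof}
    Expanding the square gives $F_A(x/2)^2=F_A(x)+2F_M(x)$. Therefore
    \eqref{eq:main} shows that the function
    \[
        F_A(x)\bigl(2F_B(x)-1\bigr)+F_A(x/2)^2
    \]
    is even. Write $F_A=f+g$ with $f$ even and $g$ odd. Since $F_B$ is even,
    taking the odd part yields
    \[
        g(x)\bigl(2F_B(x)-1\bigr)+2f(x/2)\,g(x/2)=0.
    \]
    As $A\neq -A$, the function $g$ is nonzero, so it vanishes at the origin to
    some odd order $\nu$. Compare the coefficients of $x^\nu$, using $F_B(0)=m$
    and $f(0)=k$:
    \[
        2m-1+2^{1-\nu}k=0.
    \]
    The last term is positive, so $m=0$ and $k=2^{\nu-1}$.
\end{proof}

\begin{proposition}
    \label{prop:general}
    If $\CU^\lambda$ is Ulrich and $X\neq\OGr(4,8)$, then $k\leq 3$ and $A=sI_k$
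    for some $s>0$.
\end{proposition}

\begin{proof}
    By~\eqref{eq:tile}, no element of $M$ is repeated. Suppose that $A=-A$. If
    $k\geq 4$, then $a_1+a_k=0=a_2+a_{k-1}$ gives a repetition. So $k\leq 3$, and
    a symmetric set of this size is of the form $sI_k$.

    Suppose that $A\neq -A$. By Lemma~\ref{lm:sym}, $X=\OGr(k,2k)$ and $M=I_d$,
    where $k=n\geq 2$ is a power of $4$. The two largest elements of $M$ are
    $(a_1+a_2)/2$ and $(a_1+a_3)/2$, whence $a_2-a_3=2$. In the same way the two
    smallest give $a_{k-2}-a_{k-1}=2$. Thus $a_2+a_{k-1}=a_3+a_{k-2}$, which is a
    repetition if $k\geq 6$. Hence $k=4$, the case we excluded.
\end{proof}

\section{Small isotropic Grassmannians}
\label{sec:small}

Let $k\leq 3$. By Proposition~\ref{prop:general} and Remark~\ref{rem:unique},
only the step $s$ of the progression $A=sI_k$ is left to find. We evaluate
\eqref{eq:main} at zeros of $F_A$, where the unknown function $F_B$ drops out.

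\begin{lemma}
    \label{lm:step}
    Let $\CU^\lambda$ be Ulrich.
    \begin{enumerate}
        \item If $k=2$ and $m>0$, then $s$ is an integer and $m$ is congruent to
            $0$ or $s-1$ modulo~$2s$.
        \item If $k=3$, then $s=2$ and $m$ is divisible by $4$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) For $b\in B$ both numbers $b\pm s/2$ lie in $I_d$, so $s\in\ZZ$. We have
    $d=2m+1$, $F_A=2\cos sx$, and $F_M=1$. At $x=\pi/(2s)$
    identity~\eqref{eq:main} gives
    \[
        0=\sin\bigl((2m+1)x\bigr)-\sin x=2\sin(mx)\cos\bigl((m+1)x\bigr).
    \]
    Thus $m\equiv 0$ or $m+1\equiv s$ modulo $2s$.

    (2) Here $M=\{0,\pm s/2\}\subset I_d$, so $s\geq 2$. We have $d=3m+3$,
    $F_A=1+2\cos 2sx$, and $F_M=1+2\cos sx$. Put $\theta=\pi/(3s)\leq\pi/6$. At
    $x=\theta$ and $x=2\theta$ identity~\eqref{eq:main} gives
    \[
        \sin d\theta=2\sin\theta>0,\qquad \sin 2d\theta=0.
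    \]
    Hence $\cos d\theta=0$, so $\sin d\theta=1$ and $\sin\theta=\thalf$. It
    follows that $\theta=\pi/6$ and $d\equiv 3\pmod{12}$, that is, $s=2$ and
    $4\mid m$.
\end{proof}

It remains to exhibit $B$ in each of these cases and to read off the weight. In
the rest of this section $X$ is not a maximal orthogonal Grassmannian. Then
$c=1$, $m>0$, and~\eqref{eq:ab} becomes
\begin{equation}
    \label{eq:weight}
    \begin{aligned}
        \lambda_i     &= a_i+i+\tfrac{d-m}{2}-k+\delta && (1\leq i\leq k),\\
        \lambda_{k+i} &= b_i+i-\tfrac{m+1}{2}+\delta   && (1\leq i\leq n-k).
    \end{aligned}
\end{equation}

\subsection{Projective spaces and quadrics}

\begin{proposition}
    \label{prop:one}
    For $k=1$ the bundle $\CU^\lambda$ is Ulrich if and only if
    $\lambda=(\delta,\ldots,\delta)$, up to the sign of $\lambda_n$ in type $D_n$.
    This gives $\CO$ on $\PP^{2n-1}$ and the spinor bundles on quadrics.
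\end{proposition}

\begin{proof}
    We must have $A=\{0\}$, and then~\eqref{eq:tile} says that $B=I_m$. Now
    apply~\eqref{eq:weight}.
\end{proof}

\subsection{Isotropic Grassmannians of planes}

\begin{proposition}
    \label{prop:two}
    Let $X$ be $\IGr(2,2n)$ with $n\geq 2$ or $\OGr(2,N)$ with $N\geq 6$. For
    integers $s\geq 1$ and $q\geq 0$ such that
    \[
        m=2qs+r,\qquad r\in\{0,\,s-1\},
    \]
    put $\eta=\delta+\frac{r+1-s}{2}$ and
    \[
        \lambda=\bigl((q+1)s-1,\ qs,\
        \underbrace{qs,\ldots,qs}_{s},\ \ldots,\
        \underbrace{2s,\ldots,2s}_{s},\
        \underbrace{s,\ldots,s}_{s},\
        \underbrace{0,\ldots,0}_{\lfloor r/2\rfloor}\bigr)+(\eta,\ldots,\eta).
    \]
    Up to the sign of $\lambda_n$ in type $D_n$, these are exactly the weights of
    the irreducible equivariant Ulrich bundles on $X$. The choice $s=m+1$, $q=0$
    is always available.
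\end{proposition}

\begin{proof}
    By Lemma~\ref{lm:step} no other value of $s$ can occur, and by
    Remark~\ref{rem:unique} it is enough to find one solution for each listed
    value. Take $A=\{\pm s/2\}$, so that $M=\{0\}$, and
    \[
        B=I_r\sqcup\bigsqcup_{j=1}^{q}\,(J_j\sqcup -J_j),\qquad
        J_j=r+(2j-2)s+\tfrac{s}{2}+\{1,\ldots,s\}.
    \]
    Then $|B|=m$. For both values of $r$ we have $A+I_r=\{\pm 1,\ldots,\pm r\}$,
    while
    \[
        A+J_j=r+(2j-2)s+\{1,\ldots,2s\}.
    \]
    So $A+B=\{\pm 1,\ldots,\pm m\}$, which is~\eqref{eq:tile}.

    List the positive elements of $B$ as $b_1>b_2>\ldots$. The number
    $b_i+i-\frac{m+1}{2}$ equals $js+\frac{r+1-s}{2}$ if $b_i\in J_j$, and $0$ if
    $b_i\in I_r$. Hence~\eqref{eq:weight} gives the stated $\lambda$. It lies in
    the weight lattice: either $r=s-1$ and $\eta=\delta$, or $r=0$ and the type
    is $D_n$ because $m$ is even. Its coordinates are nonnegative and
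    nonincreasing, so it is $\sL$-dominant.
\end{proof}

\subsection{Isotropic Grassmannians of $3$-spaces}

\begin{proposition}
    \label{prop:three}
    Let $X$ be $\IGr(3,2n)$ with $n\geq 3$ or $\OGr(3,N)$ with $N\geq 8$. The
    bundle $\CU^\lambda$ is Ulrich if and only if $X=\OGr(3,4q+6)$ with $q\geq 1$
    and
    \[
        \lambda=(4q+2,\ 4q+1,\ 4q,\
        \underbrace{4q,\,4q,\ \ldots,\ 8,\,8,\ 4,\,\pm 4}_{2q}).
    \]
\end{proposition}

\begin{proof}
    Lemma~\ref{lm:step} forces $A=\{0,\pm 2\}$ and $m=4q$. In particular the
    type is $D_n$ and $N=4q+6$. Conversely, for this $A$ let $B$ consist of
    $\pm(6j-2)$ and $\pm(6j-1)$ for $j=1,\ldots,q$. Since $M=\{0,\pm 1\}$ and
    \[
        A+\{6j-2,\,6j-1\}=\{6j-4,\ldots,6j+1\},
    \]
    equality~\eqref{eq:tile} holds with $d=12q+3$. Formula~\eqref{eq:weight} gives
    the two stated $\sL$-dominant weights, and by Remark~\ref{rem:unique} there
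    are no others.
\end{proof}

\section{Maximal orthogonal Grassmannians}
\label{sec:max}

Finally, let $X=\OGr(n,N)$. Here $B$ is empty if $N$ is even, and $B=\{0\}$ if
$N$ is odd. Formula~\eqref{eq:ab} reads
$\lambda_i=\frac{a_i}{2}+\frac{d+1}{4}-\rho_i$.

\begin{proposition}
    \label{prop:max}
    The irreducible equivariant Ulrich bundles on maximal orthogonal Grassmannians
    are the following:
    \begin{enumerate}
        \item on $\OGr(2,4)$, those with $\lambda=(\frac{j}{2},-\frac{j}{2})$ for
            an integer $j\geq 0$;\footnote{These are trivial bundles on $\PP^1$.
            One factor of $\Spin_4=\SL_2\times\SL_2$ acts trivially on $X$, and
            $j$ records its action on the fibre.}
        \item on $\OGr(2,5)$ and $\OGr(3,6)$, the bundle $\CO$, with $\lambda=0$;
        \item on $\OGr(4,8)$, the bundles $\CU^*$ and $\CU(1)$, with
            $\lambda=(1,0,0,0)$ and $\lambda=(\thalf,\thalf,\thalf,-\thalf)$.
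    \end{enumerate}
\end{proposition}

\begin{proof}
    By Proposition~\ref{prop:general}, we may assume that $n\leq 3$ or
    $X=\OGr(4,8)$. On $\OGr(2,4)$ condition~\eqref{eq:tile} says that $a_1+a_2=0$,
    that is, $\lambda_1+\lambda_2=0$. On $\OGr(2,5)$ it says that $A=\{\pm 1\}$,
    that is, $\lambda=0$. For $n=3$ Lemma~\ref{lm:step} forces $m=0$ and
    $A=\{0,\pm 2\}$. This satisfies~\eqref{eq:tile} and gives $\lambda=0$ on
    $\OGr(3,6)$.

    On $\OGr(4,8)$ the condition is that the six sums $a_i+a_j$ be $\pm 1$,
    $\pm 3$, $\pm 5$. Since the $a_i$ decrease, this means that
    \[
        a_1+a_2=-(a_3+a_4)=5,\quad
        a_1+a_3=-(a_2+a_4)=3,\quad
        a_1+a_4=-(a_2+a_3)=\pm 1.
    \]
    The two solutions $\thalf(9,1,-3,-7)$ and $\thalf(7,3,-1,-9)$ give the two
    stated weights.
\end{proof}

Propositions~\ref{prop:general}, \ref{prop:one}--\ref{prop:three},
and~\ref{prop:max} cover all isotropic Grassmannians, so the theorem is proved.

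\begin{remark}
    \label{rem:compare}
    Let us compare our lists with those in the arXiv version of~\cite{Fonarev}.
    The weights of Proposition~\ref{prop:two} with $r=s-1$ are those of
    Proposition~3.5, Corollary~4.2, and Proposition~5.4 there, with $s=2p$. The
    weights with $r=0$ and $s>1$ are missing. They give two more bundles on
    $\OGr(2,2n)$, $n\geq 4$, for each divisor $s>1$ of $n-2$. The first example is
    $\lambda=(3,2,2,\pm 2)$ on $\OGr(2,8)$, and it can be checked directly:
    $\lambda+\rho-t\omega=(6-t,4-t,3,\pm 2)$ is orthogonal to a root for
    \[
        t=6\pm 3,\quad 6\pm 2,\quad 4\pm 3,\quad 4\pm 2,\quad 5,
    \]
    that is, for $t=1,\ldots,9$. The bundle $\CU(1)$ on $\OGr(4,8)$ is missing
    from Proposition~6.6 there. Under the triality isomorphism
    $\OGr(4,8)\simeq Q^6$ the bundles $\CU^*$ and $\CU(1)$ become the two spinor
    bundles, in agreement with Proposition~\ref{prop:one}.
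\end{remark}

\end{document}
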